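\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pq}{\mathrm{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\overline{\mathfrak{e}}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\Map}{\mathfrak{M}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\hBall}{\overline{\mathrm{Ball}}}
\newcommand{\hB}{\overline{B}}
\newcommand{\Cond}[2]{\mathcal{C}(#1 \leftrightarrow #2)}

\title{Stable Boltzmann planar maps are subdiffusive: a short proof}
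\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Curien and Marzouk proved that the first $n$ steps of the simple random walk on an infinite discrete stable Boltzmann map stay within distance $o(n^{1/3}\log n)$ of the origin. We give a short proof of this theorem, which also removes the logarithm. It combines an elementary inequality between exit times, volumes and conductances with a count of the edges that leave the hulls of balls.
\end{abstract}

\section{Introduction}

Infinite random planar maps, starting with the Uniform Infinite Planar Triangulation (UIPT) of Angel \& Schramm~\cite{AS}, are natural examples of lattices on which a random walk is slower than in Euclidean space. For the maps with large faces of Le Gall \& Miermont~\cite{LGM}, this was established by Curien \& Marzouk~\cite{CM21}, with a bound of $1/3$ on the displacement exponent whatever the tail of the face degrees. The purpose of this note is to derive their bound directly from volume estimates.

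\paragraph{Infinite discrete stable maps.} All maps below are planar, bipartite and rooted at an oriented edge, whose origin is called $\rho$. A sequence $\q=(q_k)_{k\ge1}$ of non-negative numbers, with $q_k>0$ for some $k\ge2$, gives to each finite map the weight $\prod_f q_{\deg(f)/2}$, where $f$ ranges over its faces. When $\q$ is admissible and critical (see~\cite{Cur}), a map sampled proportionally to its weight and conditioned to be large converges in law, for the local topology, to an infinite, locally finite and one-ended map $\Map_\infty$~\cite{BjS,Ste}. Such a sequence has \emph{type} $a\in(\frac32,\frac52)$ if the probability that the root face of $\Map_\infty$ has degree at least $k$ is equivalent to a positive constant times $k^{3/2-a}$. It has type $a=\frac52$ if this degree is integrable, as for the Uniform Infinite Planar Quadrangulation (UIPQ).

We write $\dgr$ for the graph distance, $(X_k)_{k\ge0}$ for the simple random walk on $\Map_\infty$ started at $\rho$, and $\P$ for the joint (annealed) law of the map and the walk.

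\begin{thm}\label{thm:main}
Fix $a\in(\frac32,\frac52]$ and a critical weight sequence of type $a$. For every $\varepsilon>0$ there exists $C<\infty$ such that for all $n\ge1$,
\[
\P\Big(\max_{0\le k\le n}\dgr(X_0,X_k)>Cn^{1/3}\Big)\le\varepsilon .
\]
In particular, $\max_{0\le k\le n}\dgr(X_0,X_k)/(n^{1/3}\log n)$ tends to $0$ in probability.
\end{thm}

The last assertion is Theorem~1 of~\cite{CM21}. That paper also contains a result on the dual map, which we do not discuss.

\paragraph{Known results.} Benjamini \& Curien~\cite{BC13} obtained the exponent $1/3$ on the UIPQ by counting the pioneer points of the walk. On stable maps their method gives $1/(2a-2)$~\cite{CM19}, which is subdiffusive only for $a>2$. On the UIPT the true exponent is $1/4$, by the work of Gwynne \& Miller~\cite{GM} and Gwynne \& Hutchcroft~\cite{GH}.

The proof in~\cite{CM21} follows an idea of Kesten~\cite{Kes}: the Varopoulos--Carne bound is applied to the trace of the walk on a sparse set. This set has to be stationary. To cover all values of $a$, it is built by a non-Markovian branching exploration from the boundary of a large finite map which approximates $\Map_\infty$. One must then estimate its density, show that it creates no shortcuts, and use the fact that the walk surrounds a large ball before it travels far. None of these steps appears below. Apart from Dirichlet's principle and the definition of the peeling process, we only use the estimates on volumes and radii recalled in Section~\ref{sec:volumes}. They do not involve the walk, and the proof in~\cite{CM21} depends on them too.

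The principle we follow, that an exit time is at least a volume times a resistance, is one half of the classical Einstein relation. For unimodular random graphs, Lee~\cite{Lee} proved it at the level of exponents, by covering the graph with annuli at all scales, deforming the metric, and appealing to Markov type. His theorem assumes almost sure estimates and loses a factor $n^{o(1)}$, so it cannot give Theorem~\ref{thm:main}. Our Proposition~\ref{prop:exit} is a version of his inequality at a single scale, which has no such loss and takes a few lines to prove.

\paragraph{Organisation.} Section~\ref{sec:strategy} proves this general inequality and explains how it will be used. Section~\ref{sec:peeling} collects what we need on the peeling process. In Section~\ref{sec:proof} we bound the conductance of an annulus and deduce Theorem~\ref{thm:main}.

\section{Strategy of the proof}\label{sec:strategy}

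\subsection{Subdiffusivity from volume and conductance}

Let $G$ be an infinite, connected and locally finite multigraph, and let $\Pq_x$ be the law of the simple random walk on $G$ started at $x$. We denote by $B_r(x)$ the set of vertices at distance at most $r$ from $x$, and we put $\tau_R=\inf\{k\ge0:\dgr(X_0,X_k)>R\}$. For two non-empty finite sets of vertices $A\subset S$, the effective conductance between $A$ and the complement of $S$ is
\begin{equation}\label{eq:dirichlet}
\Cond{A}{S^c}=\sum_{y\in A}\deg(y)\,\Pq_y(X\text{ leaves }S\text{ before returning to }A)
=\min_f\sum_{\text{edges }xy}\big(f(x)-f(y)\big)^2 ,
\end{equation}
where $f$ ranges over the functions equal to $1$ on $A$ and to $0$ outside $S$. The second equality is Dirichlet's principle~\cite[Chapter~2]{LP}. The conductance is positive, non-decreasing in $A$ and non-increasing in $S$. We start with a standard last-exit bound.

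\begin{lem}\label{lem:last}
For every $n\ge1$,
\[
\sum_{x\in A}\deg(x)\,\Pq_x(X\text{ leaves }S\text{ by time }n)\le n\,\Cond{A}{S^c}.
\]
\end{lem}

\begin{proof}
Consider the last visit of the walk to $A$ before it first leaves $S$. By a union bound over the time $k$ and the position $y$ of this visit, and by the Markov property, the left-hand side is at most
\[
\sum_{k=0}^{n-1}\sum_{y\in A}\Big(\sum_{x\in A}\deg(x)\,\Pq_x(X_k=y)\Big)\,\Pq_y(X\text{ leaves }S\text{ before returning to }A).
\]
The inner sum is at most $\deg(y)$, because the degrees form an invariant measure.
\end{proof}

This lemma concerns an average over starting points, and we shall transfer it to the root by mass transport. Call a function $F(G,z,x)\ge0$ of a graph and two of its vertices \emph{local} if, for some $s$, it vanishes when $\dgr(z,x)>s$ and otherwise depends only on the isomorphism class of the $s$-neighbourhood of the pair $(z,x)$. We omit $G$ from the notation. A random rooted graph $(G,\rho)$ is said to satisfy the \emph{mass transport principle} if, for every local $F$,
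\begin{equation}\label{eq:mtp}
\E\Big[\sum_{x}\deg(x)\,F(\rho,x)\Big]=\E\Big[\sum_{z}\deg(z)\,F(z,\rho)\Big].
\end{equation}
This is the degree-biased form of unimodularity, see~\cite{BS,AL} and~\cite[Section~2.2]{BC12}.

It is classical that $\Map_\infty$ satisfies~\eqref{eq:mtp}, for the following reason. Neither the weight nor the size of a finite map depends on its root. So in a Boltzmann map of given size, conditionally on the unrooted map, $\rho$ is chosen proportionally to its degree, and both sides of~\eqref{eq:mtp} equal the mean of $\sum_{z,x}\deg(z)\deg(x)F(z,x)/\sum_z\deg(z)$. To pass to the limit, replace $F$ by $\min(F,m)$ and set it to $0$ unless $B_s(z)$ and $B_s(x)$ both have total degree at most $m$. The two sums in~\eqref{eq:mtp} are then bounded and continuous for the local topology, so they have the same mean in $\Map_\infty$. Finally let $m\to\infty$, using monotone convergence.

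From now on we write $B_r=B_r(\rho)$.

\begin{prop}\label{prop:exit}
Let $(G,\rho)$ be an infinite random rooted graph satisfying~\eqref{eq:mtp}, and start the walk at $\rho$. For all integers $n,r\ge1$ and $R\ge2r$,
\[
\E\left[\frac{|B_r|}{\Cond{B_{2r}}{B_R^c}}\,\ind{\tau_{R+2r}\le n}\right]\le n .
\]
\end{prop}

\begin{proof}
Put $p(x)=\Pq_x(\tau_{R+2r}\le n)$ and $c(z)=\Cond{B_r(z)}{B_{R+r}(z)^c}$. We apply~\eqref{eq:mtp} to the local function
\[
F(z,x)=\frac{p(x)}{c(z)}\,\ind{\dgr(z,x)\le r}.
\]
A walk which starts in $B_r$ and moves further than $R+2r$ from its starting point has left $B_{R+r}$. Lemma~\ref{lem:last} thus gives
\[
\sum_x\deg(x)\,F(\rho,x)\le n .
\]
On the other hand, if $z\in B_r$ then $B_r(z)\subset B_{2r}$ and $B_{R+r}(z)\supset B_R$, so that $c(z)\le\Cond{B_{2r}}{B_R^c}$. Hence
\[
\sum_z\deg(z)\,F(z,\rho)\ge\frac{|B_r|}{\Cond{B_{2r}}{B_R^c}}\,p(\rho).
\]
The claim follows by taking expectations.
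\end{proof}

\subsection{Choice of the cutsets}

The conductance in Proposition~\ref{prop:exit} is taken around the root, so we may bound it with cutsets which depend on the root. In $\Map_\infty$, define the \emph{hull} $\hB_r$ as the set of vertices which are not in the unique infinite component of $\Map_\infty\setminus B_r$. It is finite and contains $B_r$. Our cutsets are the sets $\partial\hB_j$ of edges with exactly one endpoint in $\hB_j$. Essentially the same sets are considered in~\cite[Section~2.2]{CM21}, where they are put aside because they are not stationary.

The exponent $1/3$ will arise as follows. The peeling by layers spends one step on each edge of each $\partial\hB_j$, and it reaches distance $r$ in about $r^{2a-2}$ steps. An annulus at scale $r$ therefore contains $r$ disjoint cutsets of total size at most of order $r^{2a-2}$, and its conductance is at most of order $r^{2a-4}$. Since $|B_r|$ is of order $r^{2a-1}$, the ratio in Proposition~\ref{prop:exit} is at least of order $r^3$, for every $a$.

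\section{\texorpdfstring{Peeling of $\Map_\infty$}{Peeling of the infinite map}}\label{sec:peeling}

\subsection{Filled-in peeling as edge deletion}

We use the peeling process of Budd~\cite{Bud}, see also~\cite[Section~2.2]{BuC} and~\cite{Cur}. It produces an increasing sequence $(\e_i)_{i\ge0}$ of finite maps with one hole, such that $\Map_\infty$ is recovered by gluing into the hole of $\e_i$ an infinite map with a boundary, the \emph{unexplored map} $U_i$. Initially $U_0$ is $\Map_\infty$ with its root edge doubled, so as to create an external face of degree $2$. This extra edge changes no distance, ball or hull and can only enlarge the sets $\partial\hB_j$, so we do not mention it again.

At step $i$, a \emph{peeling algorithm} selects, as a function of $\e_i$, an edge on the boundary of the hole. It corresponds to an edge $e_i$ on the external face of $U_i$. If the other side of $e_i$ is an inner face of $U_i$, this face is added to $\e_i$, and $U_{i+1}$ is $U_i$ with $e_i$ removed. Otherwise $e_i$ is a bridge of $U_i$. Its removal leaves a finite component, which is added to the explored part, and an infinite one, which is $U_{i+1}$. By induction,
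\begin{equation}\label{eq:deletion}
U_i\text{ is the infinite component left when }e_0,\dots,e_{i-1}\text{ are deleted from }\Map_\infty .
\end{equation}
The vertices of $\Map_\infty$ outside $U_i$ are the inner vertices of $\e_i$, that is, those which are not on the hole. We denote their number by $|\e_i|$.

\subsection{Volume estimates}\label{sec:volumes}

For random variables $Y_n\ge0$ and numbers $y_n>0$, write $Y_n\lesssim y_n$ if $\limsup_n\P(Y_n>Cy_n)\to0$ as $C\to\infty$, and $Y_n\gtrsim y_n$ if $\limsup_n\P(Y_n<y_n/C)\to0$ as $C\to\infty$. Let $\Ball(r)$ be the union of the faces of $\Map_\infty$ having a vertex at distance less than $r$ from $\rho$, and let $\hBall(r)$ be obtained from it by filling in the finite regions of its complement. Their sizes are counted in vertices.

We quote Propositions~1 and~2 of~\cite{CM19}, which hold for every critical sequence of type $a\in(\frac32,\frac52]$. By the first one, which comes from the scaling limits in~\cite{BuC,BCM}, every peeling algorithm satisfies
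\begin{equation}\label{eq:peelvol}
|\e_n|\gtrsim n^{\frac{2a-1}{2a-2}} .
\end{equation}
By the second one, which is deduced from~\cite{LGM},
\begin{equation}\label{eq:faceballs}
|\Ball(r)|\gtrsim r^{2a-1},\qquad|\hBall(r)|\lesssim r^{2a-1},\qquad\max_{u\in\hBall(r)}\dgr(\rho,u)\lesssim r .
\end{equation}
The same bounds hold for our balls and hulls:
\begin{equation}\label{eq:balls}
|B_r|\gtrsim r^{2a-1},\qquad|\hB_r|\lesssim r^{2a-1},\qquad\max_{u\in\hB_r}\dgr(\rho,u)\lesssim r .
\end{equation}
Indeed, by the last bound in~\eqref{eq:faceballs}, the set $B_r$ contains the vertices of $\Ball(\lfloor r/C\rfloor)$ with probability close to $1$ when $C$ and then $r$ are large. This gives the first estimate. Next, a vertex outside $\hBall(r+1)$ lies in an infinite connected union of faces that do not touch $B_r$, and the boundaries of these faces join it to infinity while avoiding $B_r$. Thus $\hB_r\subset\hBall(r+1)$, which gives the other two.

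\subsection{Peeling by layers}

We use the following algorithm, as in~\cite[Section~3.4]{CM21}. Among the vertices on the hole of $\e_i$, take one whose distance to $\rho$ in $\e_i$ is minimal, and peel an edge of the hole incident to it. Ties are broken by a deterministic rule. Then
\begin{equation}\label{eq:closest}
\text{one endpoint of }e_i\text{ minimises }\dgr(\rho,\cdot)\text{ over }U_i ,
\end{equation}
where the distance is now that of $\Map_\infty$. To see this, note that gluing $U_i$ into the hole cannot increase distances, while a shortest path from $\rho$ to $U_i$ uses no edge of $U_i$ and is therefore already a path from $\rho$ to the hole in $\e_i$.

Let $\theta_r$ be the first time $i$ at which $U_i$ contains no vertex of $B_r$. By~\eqref{eq:closest}, each edge deleted before time $\theta_r$ has an endpoint in $B_r$. So $\theta_r$ is finite and, by~\eqref{eq:deletion}, the infinite component of $\Map_\infty\setminus B_r$ is contained in $U_{\theta_r}$. Conversely, $U_{\theta_r}$ is infinite, connected and disjoint from $B_r$. Therefore
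\begin{equation}\label{eq:hull}
\text{the vertices outside }U_{\theta_r}\text{ are exactly those of }\hB_r .
\end{equation}
Comparing volumes, as in~\cite{BC13,CM19}, now bounds $\theta_r$.

\begin{lem}\label{lem:time}
We have $\theta_r\lesssim r^{2a-2}$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. By~\eqref{eq:peelvol} and~\eqref{eq:balls}, there is $C$ such that, for $N$ and $r$ large, we have $|\e_N|\ge C^{-1}N^{\frac{2a-1}{2a-2}}$ and $|\hB_r|\le Cr^{2a-1}$ with probability at least $1-\varepsilon$. Take $N=\lceil Kr^{2a-2}\rceil$, where $K^{\frac{2a-1}{2a-2}}>C^2$. On this event $|\e_N|>|\hB_r|$, and $|\hB_r|=|\e_{\theta_r}|$ by~\eqref{eq:hull}. Hence $\theta_r<N$.
\end{proof}

\section{Subdiffusivity via the boundaries of hulls}\label{sec:proof}

\subsection{Conductance of an annulus}

The next bound is deterministic. It is the cutset argument of Nash-Williams (see~\cite[Chapter~2]{LP}), with the peeling process counting the edges.

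\begin{lem}\label{lem:cond}
For every integer $r\ge1$, we have $\Cond{B_{2r}}{\hB_{3r}^{\,c}}\le\theta_{3r}/r^2$.
\end{lem}

\begin{proof}
Consider an edge $xy\in\partial\hB_j$, with $x\in\hB_j$ and $y\notin\hB_j$. Then $x\in B_j$, since otherwise $x$ would lie in the same component of $\Map_\infty\setminus B_j$ as $y$. So $x$ and $y$ are at distances $j$ and $j+1$ from $\rho$, and the sets $\partial\hB_j$ are pairwise disjoint. Moreover, by~\eqref{eq:hull}, the component $U_{\theta_j}$ contains $y$ but not $x$. By~\eqref{eq:deletion}, the edge $xy$ must then be one of $e_0,\dots,e_{\theta_j-1}$. As $\theta_j$ is non-decreasing in $j$, we get
\[
\sum_{j\le3r}|\partial\hB_j|\le\theta_{3r}.
\]
The function $f=\frac1r\sum_{j=2r}^{3r-1}\mathbf{1}_{\hB_j}$ equals $1$ on $B_{2r}$ and $0$ outside $\hB_{3r}$. It varies by $1/r$ across the edges of $\partial\hB_j$ for $2r\le j<3r$, and does not vary across any other edge. We conclude by~\eqref{eq:dirichlet}.
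\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon>0$. By~\eqref{eq:balls} and Lemma~\ref{lem:time}, there are integers $K\ge3$ and $r_0\ge1$ such that, for every integer $r\ge r_0$, the event
\[
|B_r|\ge K^{-1}r^{2a-1},\qquad\hB_{3r}\subset B_{Kr},\qquad\theta_{3r}\le Kr^{2a-2}
\]
has probability at least $1-\varepsilon/2$. On this event, Lemma~\ref{lem:cond} and monotonicity give
\[
\Cond{B_{2r}}{B_{Kr}^c}\le Kr^{2a-4},\qquad\text{hence}\qquad\frac{|B_r|}{\Cond{B_{2r}}{B_{Kr}^c}}\ge\frac{r^3}{K^2}.
\]
Proposition~\ref{prop:exit} with $R=Kr$ then shows that, for all $n\ge1$,
\[
\P\Big(\max_{0\le k\le n}\dgr(X_0,X_k)>(K+2)r\Big)\le\frac\varepsilon2+\frac{K^2n}{r^3}.
\]
Choose $r=\max\{r_0,\lceil(2K^2n/\varepsilon)^{1/3}\rceil\}$. The right-hand side is then at most $\varepsilon$, and $(K+2)r\le Cn^{1/3}$ for a constant $C$ which does not depend on $n$.
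\end{proof}

\begin{rem}
We make no claim that $1/3$ is sharp. If the bound $r^{2a-4}$ on the conductance could be improved to $r^{2a-4-\delta}$ for some $\delta>0$, the same proof would give a displacement of order at most $n^{1/(3+\delta)}$.
\end{rem}

\end{document}
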